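\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathrm{DM}_{\et}}
\newcommand{\Rig}{\mathrm{RigDM}}
\newcommand{\Rab}{\mathrm{RigDM}^{\mathrm{ab}}}
\newcommand{\Mab}{\mathrm{M}^{\mathrm{ab}}}
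\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\colim}{\mathrm{colim}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}

\title{Tensor products of $1$-motives and rigid analytic motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We construct the motivic t-structure, with coefficients $\Z[1/p]$, on the tensor category generated by $1$-motives in rigid analytic \'etale motives over a local field of residue characteristic $p$ or over $\mathbb{C}_p$. This category conjecturally contains every compact rigid analytic motive. We show that it is the derived category of its heart, and that the heart is Tannakian up to isogeny. Over a local field we prove the integral Tate conjecture for the heart and determine which Galois representations arise from it. Over a curve, we construct the t-structure away from finitely many points of the Berkovich space. The proofs use the recently established Tate conjecture for abelian varieties over finite fields.
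\end{abstract}

\section*{Introduction}

The motivic t-structure should cut out of Voevodsky's category an abelian \emph{tensor} category of mixed motives. The abelian part of this expectation is now well understood for motives of dimension at most one. The case of a field is treated in \cite{Org,BVK}, and Ruimy obtained the following relative version with integral coefficients.

\begin{theorem*}[\cite{Rui}]
Over a noetherian $\Q$-scheme of finite dimension or a Dedekind scheme $S$, the category $\DM^1(S,\Z)$ of $1$-motives has a t-structure for which pullbacks and $\ell$-adic realizations are t-exact.
\end{theorem*}

A tensor product of $1$-motives is in general not a $1$-motive, so the heart has no Tannaka group. The natural next step is the tensor category that $1$-motives generate, which contains the motives of all products of curves. A motivic t-structure on it implies the Beilinson--Soul\'e vanishing conjecture for the base field, and it is not known to exist over any field of characteristic zero. The classical tensor category on which the t-structure is known is that of mixed Tate motives over a number field \cite{Lev}.

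In this paper we take this step for the rigid analytic motives of \cite{Ayo,AGV}, over fields such as $\Q_p$, $\F_q((t))$ and $\mathbb{C}_p$. Two results make this possible. The first was reduced by Milne to the Hodge conjecture for CM abelian varieties, which is proved in the 2026 preprint \cite{OAI}; see \cite[Theorem~3.1]{Mil26} for an account.

\begin{theorem*}[\cite{Mil99,OAI}]
Let $A$ be an abelian variety over a finite field and let $\ell$ be a prime different from the characteristic. The generalized eigenspace of Frobenius for the eigenvalue $1$ on $\mathrm{H}^{2n}(\overline{A},\Q_\ell(n))$ is spanned by classes of algebraic cycles on $A$.
\end{theorem*}

The second describes rigid analytic motives in terms of the residue field. A version for Berkovich motives is given in \cite{Sch}.

\begin{theorem*}[\cite{AGV,BGV}]
Let $C$ be a complete algebraically closed non-archimedean field with value group $\Q$ and residue field $k$. Compact rigid analytic motives over $C$ with rational coefficients are equivalent, as a tensor category, to pairs $(V,N\colon V\to V(-1))$ where $V$ is a compact object of $\DM(k,\Q)$.
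\end{theorem*}

Our plan is as follows. Stable reduction shows that the analytic motive of a curve is built from motives of curves over a finite field. The two theorems above then give the vanishing needed for a t-structure with rational coefficients over $C$. We descend from $C$, pass to integral coefficients, and finally use the t-structure over a field to construct one over a curve.

\subsection*{Abelian motives over finite fields}
We first recall how the Tate conjecture controls all maps between tensor products of motives of curves over a finite field (Proposition~\ref{finite}). This argument is due to Geisser \cite{Gei} and Kahn \cite{Kah}. Its relation with t-structures over finite fields was studied by Milne and Ramachandran \cite{MR}.

\subsection*{Reduction of $1$-motives}
We define the category $\Rab(K)$ generated by tensor products of $1$-motives and their Tate twists. Membership in it is a rational and geometric condition.

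\begin{prop*}[Proposition~\ref{characterization}]
A compact rigid analytic motive over $K$ lies in $\Rab(K)$ if and only if, rationally and over a completed algebraic closure, it is built from abelian motives over $\overline{\F}_p$.
\end{prop*}

The conjectures of Tate and Beilinson over finite fields therefore imply that $\Rab(K)$ is the category of \emph{all} compact rigid analytic motives (Remark~\ref{everything}).

\subsection*{From rational to integral coefficients}
We prove a criterion for the existence of an integral t-structure on a category given by generators (Proposition~\ref{criterion}). The idea of defining a t-structure on a large category and comparing it with that of torsion sheaves comes from \cite{Rui}, and the passage from rational to integral coefficients for all geometric motives is in \cite{RT}. Our criterion needs no explicit model of the heart, such as Deligne $1$-motives.

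\subsection*{The motivic t-structure}
The last three sections prove the following result.

\begin{mainthm}[Theorems~\ref{field}, \ref{derived}, \ref{tate}, \ref{honda} and~\ref{curve}]
Let $K$ be a complete non-archimedean field whose residue field is algebraic over $\F_p$ and whose value group has rational rank one. Take coefficients in $\Z[1/p]$.
\begin{enumerate}
\item The category $\Rab(K)$ has a unique t-structure for which the realizations $T_\ell$, $\ell\neq p$, are t-exact. It is bounded, the tensor product is right t-exact, and its heart $\Mab(K)$ contains the analytification of every Deligne $1$-motive with torsion.
\item The functor $\D^b(\Mab(K))\to\Rab(K)$ is an equivalence, and $\Mab(K)\otimes\Q$ is a Tannakian category over $\Q$.
\item If $K$ is a local field, then for $M,N$ in $\Mab(K)$,
\[\Hom(M,N)\otimes\Z_\ell\xrightarrow{\sim}\Hom_{G_K}(T_\ell M,T_\ell N).\]
A continuous $\overline{\Q}_\ell$-representation of $G_K$ is a direct summand of the realization of an object of $\Mab(K)$ if and only if Frobenius acts semisimply on it with Weil numbers as eigenvalues.
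\item For every smooth rigid analytic curve $X$ there is a tensor category $\Rab(X)$ with a t-structure for which pullbacks and realizations are t-exact. If $S$ is a smooth algebraic curve, any tensor product of $1$-motives over $S$ belongs to $\Rab(S^\an\setminus\Sigma)$ for some finite set $\Sigma$ of points of the Berkovich space.
\end{enumerate}
\end{mainthm}

The theorem is about analytic motives. We do not construct the t-structure on the tensor category generated by $1$-motives in $\DM(K)$, which remains open (see Remark~\ref{notfull}). We also do not know how to avoid removing $\Sigma$ in (4) (see Remark~\ref{gauss}).

\section*{Notations and conventions}

We work with stable $\infty$-categories and index t-structures cohomologically. The thick subcategory generated by a family $\mc{F}$ is written $\langle\mc{F}\rangle$.

The field $K$ is as in the Main Theorem, $G_K$ is its absolute Galois group, $C$ is a completed algebraic closure and $k=\overline{\F}_p$ is the residue field of $C$. The letter $L$ denotes a finite separable extension of $K$, with residue field $\kappa_L$. We put $\Lambda=\Z[1/p]$. The prime $\ell$ and the integer $n$ are always prime to $p$. We write $M/n$ for the cofiber of multiplication by $n$ on $M$, and $M_\Q$ for $M\otimes\Q$. An object is \emph{torsion} if $M_\Q=0$. A \emph{finite local system} is a locally constant \'etale sheaf of finite $\Lambda$-modules.

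For a scheme $S$, $\DM(S)$ is the category of \'etale motives with coefficients $\Lambda$. Its thick subcategory $\DM^1(S)$ of $1$-motives is generated by the motives of smooth separated $S$-schemes of finite type and of relative dimension at most one.

A \emph{rigid space} is a smooth separated adic space over $K$. We write $\Rig(X)$ for the category of \'etale rigid analytic motives over $X$ with coefficients $\Lambda$, defined using hypersheaves. We use the following properties. The first relies on the fact that $K$ has $\ell$-cohomological dimension at most two for all $\ell\neq p$.

\begin{enumerate}
\item[(R1)] The presentable symmetric monoidal categories $\Rig(X)$ satisfy \'etale hyperdescent. If $X$ is quasi-compact, the motives of quasi-compact smooth separated $X$-spaces are compact \cite[\S\S2.3--2.4]{AGV}. In that case dualizable objects are compact, and $\Hom(M,N)\otimes\Q=\Hom(M_\Q,N_\Q)$ for $M$ compact.

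\item[(R2)] (Rigidity.) The functor $\rho_!\colon\D(X_\et,\Lambda)\to\Rig(X)$ is an equivalence on torsion objects \cite[\S2.10]{AGV}.

\item[(R3)] There is an analytification functor $(-)^\an\colon\DM(S)\to\Rig(S^\an)$. For a formal model $\mf{X}$ of $X$ there is a functor $\xi_{\mf{X}}\colon\DM(\mf{X}_\red)\to\Rig(X)$ sending $M(\mf{Y}_\red)$ to $M(\mf{Y}^\rig)$ when $\mf{Y}$ is smooth over $\mf{X}$. Both are monoidal, preserve colimits, and commute with pullbacks and with $\rho_!$ \cite[\S2.2, \S3.1]{AGV}. Over a field we write $\xi_L\colon\DM(\kappa_L)\to\Rig(L)$.

\item[(R4)] (Continuity.) With rational coefficients, the category of compact motives over $C$ is the colimit of the categories of compact motives over the fields $L\subseteq C$ \cite[\S2.8]{AGV}.

\item[(R5)] Under the equivalence of \cite[Theorems~1.3 and~2.1]{BGV} stated in the introduction, $\xi_C(V)$ corresponds to $(V,0)$. In particular, for $V,W$ compact in $\DM(k,\Q)$,
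\[\Hom(\xi_CV,\xi_CW[i])=\Hom(V,W[i])\oplus\Hom(V,W(-1)[i-1]).\]
\end{enumerate}

If $x\in X(C)$ and $M$ is dualizable in $\Rig(X)$, rigidity gives a perfect complex of $\Z_\ell$-modules $T_{\ell,x}(M)=\lim_r(M/\ell^r)_x$. This is the \emph{$\ell$-adic realization}, an exact monoidal functor. Over $K$ it carries an action of $G_K$, and we write it $T_\ell$, with $V_\ell=T_\ell[1/\ell]$. By (R3), the functors $(-)^\an$ and $\xi$ are compatible with realizations.

\section{Abelian motives over finite fields}

This section contains our only use of the Tate conjecture. Let $F$ be a subfield of $k$. A smooth projective geometrically connected curve $Z$ over $F$ with a rational point has a decomposition
\[M(Z)=\Lambda\oplus h_1(Z)[1]\oplus\Lambda(1)[2],\]
see \cite[Lemma~3.7]{Rui}. The complex $h_1(Z)/n$ is the $n$-torsion of the Jacobian, placed in degree $0$, and the dual of $h_1(Z)_\Q$ is $h_1(Z)_\Q(-1)$.

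\begin{definition}
A \emph{basic motive} of weight $-r-2m$ over $F$ is a motive
\[h_1(Z_1)\otimes\cdots\otimes h_1(Z_r)(m),\qquad r\geqslant0,\ m\in\Z.\]
The category $\mc{A}(F)$ of \emph{abelian motives} consists of the direct summands of finite sums of motives $P_\Q$ with $P$ basic.
\end{definition}

The category $\mc{A}(F)$ is stable under tensor products and duals, and its objects have their realizations in degree $0$.

\begin{proposition}[compare \cite{Gei,Kah}]\label{finite}
Let $F$ be a finite field or $k$, and let $V,W$ be in $\mc{A}(F)$.
\begin{enumerate}
\item We have $\Hom(V,W[i])=0$ for $i\neq0$.
\item The $\Q$-algebra $\End(V)$ is finite dimensional and the form $(u,v)\mapsto\tr(uv)$ on it is non-degenerate. If $V\neq0$, then $\tr(\mathrm{id}_V)>0$.
\item If $F$ is finite, then $\Hom(\Q,V)\otimes\Q_\ell\simeq V_\ell(V)^{G_F}$.
\end{enumerate}
\end{proposition}

\begin{proof}
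Suppose that $F$ is finite. Frobenius defines a natural automorphism $\pi$ of the identity of $\DM(F,\Q)$ which is trivial on $\Q$. Let $P$ be the rationalization of a basic motive of weight $w$. Up to a shift, $P$ is a Chow motive which is finite dimensional in the sense of Kimura. An endomorphism of $P$ with zero realization is thus nilpotent \cite[Proposition~7.5]{Kim}.

The characteristic polynomial $\chi$ of $\pi$ on $V_\ell(P)$ has rational coefficients, and $\chi(\pi)$ is nilpotent on $P$. Hence $P=P_1\oplus P'$, where $\pi-1$ is nilpotent on $P_1$ and invertible on $P'$. By naturality of $\pi$,
\[\Hom(\Q,P'[i])=0\ \text{ for all }i,\qquad\Hom(P',\Q)=0.\]

We claim that $P_1$ is a sum of copies of $\Q$. If $w\neq0$, then $\chi(1)\neq0$ by Weil's theorem and $P_1=0$. If $w=0$, then $P$ and its dual are direct summands of twisted Chow motives of a product of Jacobians. By the Tate conjecture for abelian varieties, there are maps $\Q^d\to P_1\to\Q^d$ which both become isomorphisms after realization. Their composite is invertible, so $P_1=\Q^d\oplus P''$ with $V_\ell(P'')=0$. The projector onto $P''$ is nilpotent, hence zero. This proves the claim.

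Consequently $\Hom(\Q,P[i])=0$ for $i\neq0$, statement (3) holds for $P$, and the composition pairing $\Hom(\Q,P)\times\Hom(P,\Q)\to\Q$ is perfect. These properties pass to sums and summands, so they hold on all of $\mc{A}(F)$. Applied to $V^\vee\otimes W$ and $V^\vee\otimes V$, they give (1) and the first part of (2). They also show that $\End(V)\otimes\Q_\ell$ embeds in $\End(V_\ell(V))$. Thus $\tr(\mathrm{id}_V)=\dim V_\ell(V)$ is positive when $V\neq0$.

The case of $k$ follows by passing to the colimit over finite fields. The endomorphism algebras stabilize because of the embedding just mentioned.
\end{proof}

\section{Reduction of \texorpdfstring{$1$}{1}-motives}

We now introduce the tensor category generated by $1$-motives and find generators for it with good reduction. The geometric input is stated for families, as we will need it again over curves.

\begin{definition}
The category $\Rab(K)$ is the thick subcategory of $\Rig(K)$ generated by the objects $(M_1\otimes\cdots\otimes M_r)^\an(m)$, with $M_i\in\DM^1(K)$ and $m\in\Z$.

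We write $\mc{P}(K)$ for the family of objects $f_\sharp\xi_L(P)$, where $f$ is the map induced by a finite separable extension $L/K$ and $P$ is a basic motive over $\kappa_L$.
\end{definition}

Let $a\colon U\to\mathrm{Spa}(L)$ be a rigid space over $L$. We say that a motive on $U$ has \emph{constant reduction} if it lies in the thick subcategory generated by the $a^*\xi_LM(Z)(m)$, where $Z$ is smooth of dimension at most one over $\kappa_L$.

\begin{proposition}\label{reduction}
Let $S$ be $\Spec(K)$ or a smooth curve over $K$, and let $M\in\DM^1(S)$. There is a finite set $\Sigma$ of points of the Berkovich space of $S$, empty if $S=\Spec(K)$, such that $M^\an$ has constant reduction \'etale locally on $S^\an\setminus\Sigma$.
\end{proposition}

Here $S^\an\setminus\Sigma$ is the rigid space attached to the open complement of $\Sigma$ in the Berkovich space.

\begin{proof}
We can take $M=M(Y)$ with $Y\to S$ smooth of relative dimension at most one. We are free to shrink $S$ and to replace it with an \'etale cover. If $K$ has characteristic $p$, we can also replace $Y$ with a Frobenius twist, because \'etale motives are invariant under universal homeomorphisms \cite{CD}. After these operations, each component of $Y$ is either $S$ or the complement of finitely many disjoint sections in a smooth proper curve with geometrically connected fibers. By the Gysin triangle, we can assume that $Y$ is such a proper curve.

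\'Etale locally on $S$, the curve $Y$ has three disjoint sections and a level $\ell$ structure for some odd $\ell$. By \cite[2.24]{dJ}, there is then a projective $\mc{O}_K$-scheme $B$, a nodal curve $\mc{C}\to B$ and a map $S\to B_K$ along which $\mc{C}$ pulls back to $Y$.

Let $\Sigma$ be the set of Berkovich points of $S$ whose reduction in the special fiber of $B$ is not a closed point. It is empty if $S=\Spec(K)$. If $S$ is a curve, choose a flat projective model of a compactification of $S$ which maps to $B$. A point of $\Sigma$ reduces to a generic point of the special fiber of this model. Only finitely many points do so, and therefore $\Sigma$ is finite.

The preimage of a closed point under reduction is open in the Berkovich space. Each point outside $\Sigma$ thus has an affinoid neighborhood $U$ which reduces to a single closed point $b$ of $B$. The coordinate ring of an affine neighborhood of $b$ maps to power-bounded functions on $U$, and the ideal of $b$ maps to topologically nilpotent ones. Hence $U$ has a formal model which maps to $B$ with image $\{b\}$. We conclude by Lemma~\ref{nodal} below.
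\end{proof}

\begin{lemma}\label{nodal}
Let $B$ be an $\mc{O}_K$-scheme of finite type and let $\mc{C}\to B$ be a nodal curve, not necessarily proper. Let $\mf{U}$ be a formal model of an affinoid rigid space $U$, and let $\mf{U}\to B$ be a map whose image is a closed point $b$ of the special fiber. Let $\mf{C}$ be the formal pullback of $\mc{C}$, and assume that $\mf{C}^\rig$ is smooth over $U$. Then, after a finite unramified extension of $K$, the motive $M(\mf{C}^\rig)$ has constant reduction on each connected component of $U$.
\end{lemma}

\begin{proof}
We can assume that $b$ and the nodes of $\mc{C}_b$ are rational. Let $Z$ be the smooth locus of $\mc{C}_b$ and let $\mf{C}^\circ\subseteq\mf{C}$ be the complement of the nodes. It is smooth over $\mf{U}$, with reduced special fiber $Z\times\mf{U}_\red$. By (R3), the motive of $(\mf{C}^\circ)^\rig$ is the pullback of $\xi_KM(Z)$. It remains to show that putting back a node $c$ changes the motive by a cofiber in $\langle\Lambda,\Lambda(1)\rangle$.

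By \cite[Tag~0CBY]{Stacks}, there is an \'etale neighborhood $\Spec(R)$ of $b$ over which $(\mc{C},c)$ has a common \'etale neighborhood with the origin of $\Spec\,R[u,v]/(uv-t)$. After a further unramified extension, the marked points of these neighborhoods are rational, and $\mf{U}\to B$ lifts to $\Spec(R)$. We shrink the common neighborhood so that its marked point is the only one in its fiber above $c$ or above the origin. Pulling back to $\mf{U}$ gives two Nisnevich squares of formal schemes, hence of generic fibers.

The function $t$ is topologically nilpotent on $U$, and it is invertible since $\mf{C}^\rig$ is smooth. By excision, the cofiber we want is that of
\[M(\{|u|=1\})\oplus M(\{|u|=|t|\})\to M(\{|t|\leqslant|u|\leqslant1\}).\]
Each of these three spaces is the intersection of two closed discs which cover $\mathbb{P}^1_U$. A disc has motive $\Lambda$ and $M(\mathbb{P}^1_U)=\Lambda\oplus\Lambda(1)[2]$. By Mayer--Vietoris, all three motives lie in $\langle\Lambda,\Lambda(1)\rangle$.
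\end{proof}

\begin{proposition}\label{characterization}
For $M\in\Rig(K)$, the following conditions are equivalent.
\begin{enumerate}
\item The motive $M$ belongs to $\Rab(K)$.
\item The motive $M$ is compact and $(M_\Q)_C$ belongs to $\langle\xi_C\mc{A}(k)\rangle$.
\item The motive $M$ belongs to $\langle\mc{P}(K)\rangle$.
\end{enumerate}
The objects of $\Rab(K)$ are dualizable. This category contains the finite local systems and is stable under duals. Pullback and $f_\sharp$ along a finite separable extension preserve the categories $\Rab$.
\end{proposition}

\begin{proof}
A motive with constant reduction over $L$ is dualizable, and its rational pullback to $C$ lies in $\langle\xi_C\mc{A}(k)\rangle$. Both properties descend along $L/K$ and are stable under tensor products, twists, cones and retracts. By Proposition~\ref{reduction}, all objects of $\Rab(K)$ have them. So (1) implies (2).

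Assume (2). Basic motives over $k$ are defined over finite fields. By (R4), there is thus an extension $L$ such that $(M_\Q)_L$ lies in $\langle\mc{P}(L)_\Q\rangle$. As $M_\Q$ is a direct summand of $f_\sharp f^*M_\Q$, it lies in the localizing subcategory generated by $\mc{P}(K)$. By (R2), so does the torsion object $M\otimes\Q/\Lambda$, because $\mc{P}(K)$ contains all the $f_\sharp\Lambda$. Therefore $M$ lies in this localizing subcategory. Since $M$ and the generators are compact, we get (3).

To see that (3) implies (1), let $Z_1,\dots,Z_r$ be smooth projective curves over $\kappa_L$. They lift to smooth projective curves over $\mc{O}_L$, with generic fibers $Y_i$, and $\xi_LM(Z_i)=M(Y_i)^\an$. The scheme $Y_1\times_L\cdots\times_LY_r$ is open and closed in $Y_1\times_K\cdots\times_KY_r$. Hence $\mc{P}(K)\subseteq\Rab(K)$.

The remaining assertions follow from (2). Note that a finite local system is dualizable, being locally a finite sum of objects $\Lambda/n$.
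\end{proof}

\begin{rem}\label{everything}
Assume the Tate conjecture for all smooth projective varieties over finite fields, and assume that rational and numerical equivalence agree on them with rational coefficients. Then every Chow motive over $k$ is a direct summand of a sum of twisted motives of abelian varieties \cite[\S2]{Mil94}. By (R5) and Proposition~\ref{characterization}, $\Rab(K)$ is then the category of all compact objects of $\Rig(K)$. We do not use this.
\end{rem}

\section{From rational to integral coefficients}

The next criterion will be applied first over a field and then over an affinoid curve.

\begin{proposition}\label{criterion}
Let $X$ be a connected quasi-compact rigid space and let $x\in X(C)$. Let $\mc{P}$ be a set of dualizable objects of $\Rig(X)$, and let $\mc{S}$ be the category of direct summands of finite sums of objects $P_\Q$ with $P\in\mc{P}$. Assume the following.
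\begin{enumerate}
\item[(a)] For $P\in\mc{P}$ and every $\ell$, the object $P/\ell$ is a finite local system in degree $0$.
\item[(b)] For $V,W\in\mc{S}$ and $i<0$, we have $\Hom(V,W[i])=0$.
\item[(c)] For $V\in\mc{S}$, the $\Q$-algebra $\End(V)$ is finite dimensional and semisimple.
\item[(d)] For every $\ell$, each non-zero object of $\mc{S}$ has non-zero rational $\ell$-adic realization at $x$.
\end{enumerate}
Let $\mc{E}$ be the thick subcategory generated by $\mc{P}$ and the finite local systems. Then
\[\mc{E}^{\leqslant0}=\{M\mid T_{\ell,x}M\in\D^{\leqslant0}\text{ for all }\ell\},\qquad
\mc{E}^{\geqslant0}=\{M\mid T_{\ell,x}M\in\D^{\geqslant0}\text{ for all }\ell\}\]
is a bounded t-structure. The category $\mc{E}^\heartsuit\otimes\Q$ consists of the finite iterated extensions of objects of $\mc{S}$. Every object of $\mc{E}^\heartsuit$ is an extension of a torsion-free object by a finite local system.
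\end{proposition}

\begin{proof}
We can assume that $\mc{P}$ is stable under finite sums. Give $\Rig(X)$ the t-structure whose non-positive part is generated by $\mc{P}$ and by the $M(U)/\ell$, for $U\to X$ \'etale and quasi-compact \cite[Proposition~1.4.4.11]{HA}. The generators are compact, so the functors $\mathrm{H}^i$ commute with filtered colimits, and in particular with $-\otimes\Q$. We show that this t-structure restricts to $\mc{E}$.

\emph{Step 1. The functor $\rho_!$ is t-exact on torsion complexes.} The sheaves corresponding to the $M(U)/\ell$ generate the non-positive torsion complexes, which gives right t-exactness. Let $T$ be a torsion complex in degrees $>0$. It receives no non-zero map from these generators. We also have $T=\colim_n\underline{\Hom}(\Lambda/n,T)$, so for $P\in\mc{P}$,
\[\Hom(P,T)=\colim_n\Hom(P/n,T)=0\]
by (a) and (R2). This gives left t-exactness. The torsion objects of the heart are therefore the torsion sheaves.

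\emph{Step 2. The rational heart.} By (b), the objects of $\mc{S}$ lie in the heart. An object $P\in\mc{P}$ is the fiber of $P_\Q\to P\otimes\Q/\Lambda$, and both terms are in the heart. So $P$ is in the heart, and it is torsion-free by (a).

By (c), each object of $\mc{S}$ is a finite sum of indecomposable ones, and a non-zero map between indecomposable objects of $\mc{S}$ is invertible. By \cite[1.2]{Rin}, their finite iterated extensions form a subcategory $\mc{H}$ of the heart which is stable under kernels, cokernels and extensions. The bounded objects with cohomology in $\mc{H}$ thus form a thick subcategory. It contains $M_\Q$ for every $M\in\mc{E}$.

\emph{Step 3. Isogenies.} Call an object \emph{good} if it is bounded and all its cohomology objects belong to $\mc{E}$. For $N\in\mc{E}$, the complex $N/n$ is bounded and its cohomology sheaves are finite local systems, since this holds for the generators of $\mc{E}$.

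Suppose that $N\in\mc{E}$ lies in the heart, and let $F$ be a finite local system killed by $n$. A map $F\to N$ factors through the finite local system $\mathrm{H}^{-1}(N/n)$. Its kernel and image are therefore finite local systems, and its cokernel belongs to $\mc{E}$.

Now let $M'$ be good and let $M\in\mc{E}$ satisfy $M_\Q\simeq M'_\Q$. A non-zero multiple of this isomorphism lifts to a map $M'\to M$. Its cofiber $T\in\mc{E}$ is compact and torsion, so $T$ is a direct summand of some $T/n$. Thus $T$ is bounded and its cohomology sheaves are finite local systems. The exact sequence
\[\mathrm{H}^{i-1}(T)\to\mathrm{H}^i(M')\to\mathrm{H}^i(M)\to\mathrm{H}^i(T)\to\mathrm{H}^{i+1}(M')\]
and the previous paragraph show that $M$ is good.

\emph{Step 4. Integral models.} We claim that each bounded object $V$ with cohomology in $\mc{H}$ is the rationalization of a good object with torsion-free cohomology.

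First let $V$ be the image of an idempotent $e$ of $P_\Q$, with $P\in\mc{P}$. The ring $\End(P)$ is torsion-free. For some $n$, it contains $u=ne$ and $v=n(1-e)$, and we have $u+v=n$ and $uv=vu=0$. The object $\im(u)\cap\im(v)$ is killed by $n$, so it is zero. The cokernel $F$ of $(u,v)\colon P\oplus P\to P$ is also the cokernel of $P/n\oplus P/n\to P/n$, so it is a finite local system. Hence $\im(u)\oplus\im(v)$, which is the fiber of $P\to F$, belongs to $\mc{E}$. Its summand $\im(u)$ is the required model of $V$.

In general we use induction, first on the length in $\mc{H}$ and then on the amplitude. At each stage $V$ is the fiber of a map $\delta\colon V''\to V'[1]$, coming from an extension in $\mc{H}$ or from a truncation triangle. Choose models $M'$ and $M''$ of $V'$ and $V''$. Their cohomology is torsion-free, so they lie in the same degrees as $V'$ and $V''$. A non-zero multiple of $\delta$ lifts to $M''\to M'[1]$, and the fiber of this lift is a model of $V$.

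By Steps 2--4, every object of $\mc{E}$ is good. So the t-structure restricts to a bounded t-structure on $\mc{E}$, and $\mc{E}^\heartsuit\otimes\Q=\mc{H}$. If $N\in\mc{E}^\heartsuit$, there is a map from $N$ to a torsion-free model of $N_\Q$ which is rationally invertible. Its kernel is a finite local system and its image is torsion-free.

\emph{Step 5. Realizations.} By (a), the rational realization sends $\mc{S}$, and hence $\mc{H}$, to degree $0$. Let $N\in\mc{E}^\heartsuit$. Since $N/\ell$ lies in degrees $-1$ and $0$, the complex $T_{\ell,x}N$ is represented by free modules in these two degrees. Its cohomology in degree $-1$ is torsion-free and vanishes rationally, so it is zero. Thus $T_{\ell,x}$ is t-exact.

If $T_{\ell,x}N=0$ for all $\ell$, then $N_\Q=0$ by (d). So $N$ is a finite local system with zero stalk at $x$, and $N=0$. The $T_{\ell,x}$ form a conservative family of t-exact functors, which gives the stated description of the t-structure.
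\end{proof}

\section{The motivic t-structure over a field}

We now prove the first two parts of the Main Theorem. Let $\mc{S}(K)$ be the category of direct summands of finite sums of objects $P_\Q$ with $P\in\mc{P}(K)$.

\begin{theorem}\label{field}
The category $\Rab(K)$ has a unique t-structure for which all the $T_\ell$ are t-exact. It is bounded, and the family of the $T_\ell$ is conservative. The tensor product is right t-exact and the functor $\DM^1(K)\to\Rab(K)$ is t-exact. If $\Mab(K)$ denotes the heart, then $\Mab(K)\otimes\Q$ is Tannakian over $\Q$.
\end{theorem}

\begin{proof}
The family $\mc{P}(K)$ satisfies condition (a) of Proposition~\ref{criterion} by the description of $h_1(Z)/\ell$. It satisfies (b), (c) and (d) by Lemma~\ref{homs} below. By Proposition~\ref{characterization}, the resulting category $\mc{E}$ is $\Rab(K)$. This gives a bounded t-structure, detected by the $T_\ell$. If the $T_\ell$ are t-exact for a second t-structure, each of its two halves is contained in the corresponding half of ours, so the two agree.

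The $T_\ell$ are monoidal, so the tensor product is right t-exact. The t-structure of $\DM^1(K)$ is bounded, and its heart consists of Deligne $1$-motives with torsion, whose realizations are in degree $0$ \cite[Propositions~2.2 and~4.7]{Rui}. Analytification is therefore t-exact.

With rational coefficients, each $V_\ell$ is t-exact and conservative. It follows that $\Mab(K)\otimes\Q$ is stable under tensor products and duals, and that $V_\ell$ is a fiber functor on it. Finally $\End(\Q)=\Q$ by Lemma~\ref{homs}.
\end{proof}

\begin{lemma}\label{homs}
Let $V,W\in\mc{S}(K)$.
\begin{enumerate}
\item The space $\Hom(V,W[i])$ embeds in $\Hom(V_C,W_C[i])$, which is finite dimensional and vanishes for $i\neq0,1$. Moreover $\End(\Q)=\Q$.
\item The algebra $\End(V)$ is semisimple.
\item If $V\neq0$, then $V_\ell(V)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R5) and Proposition~\ref{finite}, for $V_0,W_0\in\mc{A}(k)$ we have
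\begin{equation}\label{geometric}
\Hom(\xi_CV_0,\xi_CW_0[i])=
\begin{cases}
\Hom(V_0,W_0)&i=0,\\
\Hom(V_0,W_0(-1))&i=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $\xi_C$ is fully faithful on $\mc{A}(k)$, and its image is stable under direct summands. So $V_C$ and $W_C$ belong to $\xi_C\mc{A}(k)$.

If $L/K$ is Galois, \'etale descent with rational coefficients gives
\[\Hom(V,W[i])=\Hom(V_L,W_L[i])^{\Gal(L/K)}.\]
By (R4), $\Hom(V_C,W_C[i])$ is the union of the spaces $\Hom(V_L,W_L[i])$. This proves (1), and shows that the union is reached for $L$ large.

For such an $L$, the trace form on $\End(V_L)$ is non-degenerate by Proposition~\ref{finite}. It is Galois invariant, so by averaging it stays non-degenerate on $\End(V)$. If $u$ lies in the radical of $\End(V)$, then $uv$ is nilpotent for every $v$. Its trace, which can be computed on $V_\ell(V)$, is zero. Hence $u=0$, which is (2).

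If $V\neq0$, then $V_C\neq0$ by (1), and $\dim V_\ell(V)=\tr(\mathrm{id}_V)>0$ by Proposition~\ref{finite}.
\end{proof}

\begin{theorem}\label{derived}
The canonical functor $\D^b(\Mab(K))\to\Rab(K)$ is an equivalence. For $M,N\in\Mab(K)$ and $i\geqslant2$, the group $\Ext^i(M,N)$ is torsion.
\end{theorem}

\begin{proof}
Let $\alpha\colon M\to N[i]$ be a map with $M,N\in\Mab(K)$ and $i\geqslant2$. It is torsion, by Lemma~\ref{homs} and d\'evissage. By \cite[Proposition~3.1.16]{BBD}, it suffices to find an epimorphism onto $M$ which kills $\alpha$.

We use the following observation. Let $E\in\Mab(K)$ be torsion-free and let $T$ be a bounded complex of finite $G_K$-modules in degrees $\leqslant0$. By rigidity,
\[\Hom(E,T[j])=\mathrm{H}^j(K,E^\vee\otimes T),\]
and $E^\vee\otimes T$ lies in degrees $\leqslant0$. For $j\geqslant1$, any class in this group dies over some extension $L$. It is then killed by the epimorphism $f_\sharp f^*E\to E$, whose source is again torsion-free.

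By Proposition~\ref{criterion} there is an exact sequence $0\to F\to M\to E\to0$ with $F$ finite and $E$ torsion-free. By the observation, $f_\sharp f^*E\to E$ lifts to $M$ for some $L$. Also $F$ is a quotient of a finite sum of permutation modules $f_\sharp\Lambda$. So $M$ is a quotient of a torsion-free object, and we can assume that it is torsion-free.

If $n\alpha=0$, then $\alpha$ factors through a map $M\to(N/n)[i-1]$. The observation, with $T=N/n$ and $j=i-1$, finishes the proof.
\end{proof}

Over $C$ the rational heart has a concrete description.

\begin{corollary}\label{pairs}
The category $\Mab(C)\otimes\Q$ is equivalent to the category of pairs $(V,N\colon V\to V(-1))$ with $V\in\mc{A}(k)$.
\end{corollary}

\begin{proof}
We use the equivalence of (R5). By Proposition~\ref{finite}, extensions between objects of $\mc{A}(k)$ split in $\DM(k,\Q)$. An iterated extension of pairs $(V,0)$ with $V\in\mc{A}(k)$ therefore has its underlying motive in $\mc{A}(k)$. Conversely, $\mc{A}(k)$ is semisimple abelian, and $N$ is nilpotent for weight reasons. The kernels of its powers exhibit $(V,N)$ as such an iterated extension. Since $\Hom(V,W(-1)[-1])=0$, the maps between two pairs are exactly the maps $V\to W$ commuting with $N$.
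\end{proof}

\begin{rem}\label{notfull}
Analytification is faithful on Deligne $1$-motives with coefficients $\Lambda$, since it preserves their realizations. It is not full: by Theorem~\ref{tate} below, two elliptic curves over a local field with the same good reduction have non-zero maps between their analytic $1$-motives. Theorem~\ref{field} therefore does not give a t-structure on algebraic motives over $K$.
\end{rem}

\section{The \texorpdfstring{$\ell$}{l}-adic realization over a local field}

In this section $K$ is a local field with residue field $\F_q$. We prove the analogues for $\Mab(K)$ of the theorems of Tate and Honda on abelian varieties over finite fields.

\begin{theorem}\label{tate}
For $M,N\in\Mab(K)$, the map
\[\Hom(M,N)\otimes\Z_\ell\to\Hom_{G_K}(T_\ell M,T_\ell N)\]
is an isomorphism.
\end{theorem}

\begin{proof}
We start with rational coefficients. By duality, we must show that
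\[r_V\colon\Hom(\Q,V)\otimes\Q_\ell\to V_\ell(V)^{G_K}\]
is bijective for all $V\in\Mab(K)\otimes\Q$. It is injective because $V_\ell$ is a fiber functor on a Tannakian category.

Suppose that $V=f_\sharp\xi_L(P)_\Q$ with $P$ basic. The target is then $V_\ell(P)^{G_{\kappa_L}}$. By Proposition~\ref{finite}, it is spanned by maps $\Q\to P_\Q$ over $\kappa_L$. Applying $\xi_L$ and using $f_\sharp=f_*$, we see that $r_V$ is surjective. Hence $r_V$ is bijective for all $V\in\mc{S}(K)$.

For general $V\neq0$, choose an exact sequence $0\to V'\to V\to V''\to0$ with $V'$ a non-zero object of $\mc{S}(K)$. By induction on the length, $r_{V''}$ is bijective. By Lemma~\ref{kummer} below, $\Ext^1(\Q,V')\otimes\Q_\ell$ injects into $\mathrm{H}^1(G_K,V_\ell(V'))$. The four lemma shows that $r_V$ is surjective.

We now return to $M$ and $N$. Let $E$ be the mapping complex from $M$ to $N$ and let $\widehat{E}$ be its $\ell$-completion. By rigidity, $\widehat{E}$ computes the continuous Ext groups from $T_\ell M$ to $T_\ell N$. Both complexes lie in degrees $\geqslant0$. The cofiber $Q$ of $E\otimes\Z_\ell\to\widehat{E}$ is uniquely $\ell$-divisible, so it is also the cofiber of the same map with $\ell$ inverted. The rational case shows that $\mathrm{H}^{-1}(Q)=0$ and that $\mathrm{H}^0(\widehat{E})\to\mathrm{H}^0(Q)$ is zero. Hence $\mathrm{H}^0(E)\otimes\Z_\ell=\mathrm{H}^0(\widehat{E})$.
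\end{proof}

Let $\varpi$ be a uniformizer of $K$. The Kummer $1$-motive $[\Z\xrightarrow{\varpi}\mathbb{G}_m]$ defines a class $[\varpi]\in\Ext^1(\Q,\Q(1))$ in $\Mab(K)\otimes\Q$.

\begin{lemma}\label{kummer}
For $V\in\mc{S}(K)$, composition with $[\varpi]$ is an isomorphism $\Hom(\Q(1),V)\to\Ext^1(\Q,V)$. The map $\Ext^1(\Q,V)\otimes\Q_\ell\to\mathrm{H}^1(G_K,V_\ell(V))$ is injective.
\end{lemma}

\begin{proof}
The realization of $[\varpi]$ is the Kummer class of $\varpi$ in $\mathrm{H}^1(G_K,\Q_\ell(1))$, which is non-zero. By Lemma~\ref{homs} and \eqref{geometric}, $[\varpi]$ is thus a basis of $\Ext^1(\Q,\Q(1))$ over $C$. For a simple object of $\xi_C\mc{A}(k)$ other than $\Q(1)$, both sides of the first map vanish by \eqref{geometric}. That map is therefore bijective over $C$, hence over a large Galois extension $L$. Taking Galois invariants gives the result over $K$.

Write $V=\Q(1)^d\oplus V'$, where $V'$ has no summand $\Q(1)$. Then $\Ext^1(\Q,V)=\Q^d\cdot[\varpi]$, and the second assertion follows from the non-vanishing of the Kummer class.
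\end{proof}

A \emph{Weil number} is an algebraic number $\alpha$ such that $q^m\alpha$ is integral for some $m$, and such that all conjugates of $\alpha$ have absolute value $q^{w/2}$ for a single integer $w$. Fix a lift $\Phi\in G_K$ of Frobenius.

\begin{theorem}\label{honda}
A finite dimensional continuous representation of $G_K$ over $\overline{\Q}_\ell$ is a direct summand of $T_\ell(M)\otimes\overline{\Q}_\ell$ for some $M\in\Mab(K)$ if and only if $\Phi$ acts semisimply on it with Weil numbers as eigenvalues.
\end{theorem}

\begin{proof}
A simple object of $\Mab(K)\otimes\Q$ is a summand of some $f_\sharp\xi_L(P)_\Q$, and we give it the weight of $P$. Frobenius is semisimple on the Tate module of an abelian variety over a finite field. So $\Phi$ acts semisimply on the realization of a simple object, and its eigenvalues are Weil numbers whose absolute value determines the weight.

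By Lemma~\ref{kummer}, a non-split extension of a simple object $V$ by a simple object $W$ exists only if $W\simeq V(1)$. After reordering a composition series, $M_\Q$ thus has a filtration whose graded pieces are semisimple, each of a single weight, and with distinct weights. The eigenvalues of $\Phi$ on different pieces are distinct, so $\Phi$ is semisimple on $V_\ell(M)$. This proves that the condition is necessary.

Conversely, a representation satisfying the condition is a sum of representations
\[\sigma\otimes\chi_\alpha\otimes\mathrm{Sym}^m V_\ell([\Z\xrightarrow{\varpi}\mathbb{G}_m]),\]
where $\sigma$ has finite image and $\chi_\alpha$ is the unramified character sending $\Phi$ to a Weil number $\alpha$ \cite[\S2.2, \S4]{Tat}. Direct summands of realizations are stable under sums, tensor products, Tate twists and induction from open subgroups. They include the representations with finite image. It remains to treat $\chi_\alpha$.

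We follow \cite[Proposition~2.6]{Mil94}. After a twist, $\alpha$ is integral of absolute value $q^{w/2}$ with $w\geqslant1$. By Honda's theorem \cite{Hon}, a $w$-th root of $\alpha$ is a Frobenius eigenvalue of an abelian variety $A$ over $\F_q$. Over some $\F_{q^d}$, the variety $A$ is an isogeny factor of the Jacobian of a pointed curve $Z$. Let $L/K$ be unramified of degree $d$. The restriction of $\chi_\alpha$ to $G_L$ is a summand of the realization of $\xi_L(h_1(Z)^{\otimes w})$. Since $\chi_\alpha$ is a summand of the representation induced by this restriction, we are done.
\end{proof}

\section{The motivic t-structure over a curve}

We return to a general $K$ as in the Main Theorem. The vanishing needed over a curve will follow from Theorem~\ref{field}, applied to the motive of the curve itself.

\begin{definition}
For a connected affinoid rigid space $U$ of dimension at most one, let $\mc{E}(U)$ be the thick subcategory of $\Rig(U)$ generated by the finite local systems and the pullbacks of objects of $\Rab(K)$. For a rigid space $X$ of dimension at most one, $\Rab(X)$ consists of the motives $M$ such that $M|_U\in\mc{E}(U)$ for all $U$ in some \'etale cover of $X$ by connected affinoids.
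\end{definition}

Over a field this agrees with the earlier definition, by Proposition~\ref{characterization}. The categories $\mc{E}(U)$ and $\Rab(X)$ consist of dualizable objects and are stable under pullbacks, tensor products and duals.

\begin{theorem}\label{curve}
Let $X$ be a rigid space of dimension at most one.
\begin{enumerate}
\item The category $\Rab(X)$ has a unique t-structure for which all the $T_{\ell,x}$, $x\in X(C)$, are t-exact. Pullbacks are t-exact and the tensor product is right t-exact.
\item Let $S$ be a smooth curve over $K$, and let $M$ belong to the thick subcategory of $\DM(S)$ generated by Tate twists of tensor products of $1$-motives. There is a finite set $\Sigma$ of points of the Berkovich space of $S$ such that the restriction of $M^\an$ belongs to $\Rab(S^\an\setminus\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{affinoid} below, each $\mc{E}(U)$ has a t-structure which is detected by the realizations at any one point of $U(C)$. Pullbacks between these categories are therefore t-exact and commute with truncations.

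Let $M\in\Rab(X)$. The connected affinoids $U$ \'etale over $X$ with $M|_U\in\mc{E}(U)$ form a basis of the \'etale site. The truncation triangles of the $M|_U$ are compatible with pullback, so by (R1) they glue to a triangle in $\Rab(X)$. If $M'$ is locally in degrees $\leqslant0$ and $M''$ is locally in degrees $\geqslant1$, then the mapping space from $M'$ to $M''$ is a limit of contractible spaces, so it is contractible. We obtain a t-structure detected by the $T_{\ell,x}$. The rest of (1) follows as in Theorem~\ref{field}.

For (2), the motive $M$ is built from finitely many $1$-motives. Let $\Sigma$ be the union of the finite sets that Proposition~\ref{reduction} attaches to them. A motive with constant reduction on an affinoid $U$ over $L$ belongs to $\mc{E}(U)$. Indeed, $\xi_LM(Z)(m)$ lies in $\Rab(L)$ by Proposition~\ref{characterization}, and each $V\in\Rab(L)$ is a summand of $f^*f_\sharp V$. These $1$-motives thus lie in $\Rab(S^\an\setminus\Sigma)$, and so does $M^\an$.
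\end{proof}

\begin{lemma}\label{affinoid}
Let $U$ be a connected affinoid rigid space of dimension at most one and let $x\in U(C)$. Then $\mc{E}(U)$ has a bounded t-structure for which the $T_{\ell,x}$ form a conservative family of t-exact functors.
\end{lemma}

\begin{proof}
Replacing $K$ with its separable closure in $\mc{O}(U)$ does not change $\mc{E}(U)$. We can thus assume that $U$ is geometrically connected. The case of dimension zero is Theorem~\ref{field}, so let $a\colon U\to\mathrm{Spa}(K)$ be a curve.

By \cite{vdP,BL}, the affinoid $U_C$ is the generic fiber of an open formal subscheme of a semistable model of a smooth projective curve. By Lemma~\ref{nodal}, applied over $C$, its motive has constant reduction. As $M(U)$ is compact, Proposition~\ref{characterization} shows that $M(U)\in\Rab(K)$.

Let $\widetilde{M}$ be the fiber of $M(U)\to\Lambda$. By rigidity, $M(U)^\vee/\ell$ is the complex $Ra_*\Z/\ell\Z$. It lies in degrees $\geqslant0$ and its $\mathrm{H}^0$ is $\Z/\ell\Z$. Hence $\widetilde{M}/\ell$ lies in degrees $\leqslant-1$ for every $\ell$, and so does $\widetilde{M}$ by Theorem~\ref{field}. For $V,W\in\mc{S}(K)$ and $i\leqslant0$, we deduce that
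\[\Hom(a^*V,a^*W[i])=\Hom(M(U)\otimes V,W[i])=\Hom(V,W[i]).\]
In particular $a^*$ is fully faithful on $\mc{S}(K)$, and its image is stable under direct summands. Conditions (a)--(d) of Proposition~\ref{criterion} for $a^*\mc{P}(K)$ now follow from the same conditions for $\mc{P}(K)$. The category $\mc{E}$ attached to $a^*\mc{P}(K)$ is $\mc{E}(U)$, which proves the lemma.
\end{proof}

\begin{rem}\label{gauss}
The points of $\Sigma$ that matter are those of type two where a family of curves has non-constant reduction. Their residue fields are function fields of curves over an algebraic extension of $\F_p$. To treat them by our method, one would need the vanishing of negative Ext groups between abelian motives over such fields, together with the semisimplicity of their endomorphism algebras. We do not prove these statements.
\end{rem}

\end{document}
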